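\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\total}{\operatorname{total}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ball}{\operatorname{Ball}}

\title{Almost Linear Size Target Sets\\ for Populations that are Conservative on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In target set selection (TSS), each vertex $v$ of an $n$-vertex graph has a threshold $t_v$, at most its degree $d_v$, and turns active once $t_v$ of its neighbors are active. One seeks a smallest set of initially active vertices from which activity reaches the whole graph. Write $OPT$ for its size and $\Delta$ for the maximum degree. When $t_v\ge d_v/2$ for all $v$, Feige and Kogan find such a set of size $\tilde O(\Delta\cdot OPT^2)$. They asked whether a ratio of $n^{\delta}$, for some $\delta<1$, is attainable in bounded degree graphs under the weaker condition $\sum_v t_v\ge\frac12\sum_v d_v$.

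Under this weaker condition, and for every fixed $\epsilon>0$, we find a solution of size $(\Delta\cdot OPT)^{1+\epsilon}\cdot\mathrm{polylog}(n)$ in randomized polynomial time. Thus every $\delta>0$ is attainable. For the version with partial incentives we get a ratio of $O(n^\epsilon)$ with no restriction on the degrees. We also show that a constant ratio for $4$-regular graphs with all thresholds $2$ would imply a constant ratio for directed feedback vertex set.
\end{abstract}

\section{Introduction}

An instance of \emph{target set selection} (TSS) consists of a simple graph $G=(V,E)$ on $n\ge2$ vertices and an integer threshold $0\le t_v\le d_v$ for each vertex $v$, where $d_v$ is the degree of $v$. A set $S$ of vertices is made active, and from then on any vertex $v$ with $t_v$ or more active neighbors turns active and stays so. If this reaches all of $V$, then $S$ is a \emph{contagious set}, also called a target set. The goal is to minimize $|S|$. We write $OPT$ for the minimum and $\Delta$ for the maximum degree.

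No approximation ratio of the form $n^\delta$ with $\delta<1$ is known for TSS, even when $\Delta$ is a constant. The problem is much easier if every vertex waits for a strict majority of its neighbors, since then a counting argument gives a ratio of $O(\Delta)$ \cite{ABW}. Feige and Kogan \cite{FK} proposed to study populations in which a majority is needed only on average.

\begin{defn}[\cite{FK}]
An instance is \emph{conservative on average} (CoA) if $\sum_v t_v\ge\frac12\sum_v d_v$, that is, if $\sum_v t_v\ge|E|$.
\end{defn}

As in \cite{FK}, restrictions are listed in parentheses. Thus TSS($t_v\ge\frac12d_v$) is the \emph{weak majority} case, and TSS($d=4,t=2$) is its special case of $4$-regular graphs with all thresholds $2$. Both are CoA. The main algorithmic result of \cite{FK} is the following.

\begin{thm}[\cite{FK}]\label{thm:FK}
For TSS($t_v\ge\frac12d_v$) there is a polynomial time algorithm whose output has size $O\big(\Delta\cdot OPT^2\sqrt{\log(\Delta\cdot OPT)}\big)$.
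\end{thm}

Below, logarithms are to base $2$, $x^+=\max(x,0)$, and $c_0$ is an absolute constant. The constants hidden by $O(\cdot)$ and the exponents of the running times may depend on $\epsilon$. Our algorithms always return a feasible solution, and the stated bounds hold with probability at least $1-2^{-n}$.

\subsection{Main results}

We lower the exponent of $OPT$ in Theorem~\ref{thm:FK} from $2$ to $1+\epsilon$, and do so for all CoA instances.

\begin{thm}\label{thm:main}
For every fixed $0<\epsilon\le1$ there is a randomized polynomial time algorithm that, given a CoA instance of TSS, finds a contagious set of size
\[
O\big((\Delta\cdot OPT)^{1+\epsilon}\,(\log n)^{c_0/\epsilon}\big).
\]
\end{thm}

Since $\Delta\cdot OPT\le n^2$, applying the theorem with $\epsilon/3$ gives the following.

\begin{cor}\label{cor:ratio}
For every fixed $\epsilon>0$, CoA instances of TSS can be approximated within a ratio of $O(\Delta n^\epsilon)$ in randomized polynomial time.
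\end{cor}

For bounded degrees, Theorem~\ref{thm:FK} gives a ratio of $\tilde O(\sqrt n)$ in the weak majority case. Whether any ratio $n^\delta$ with $\delta<1$ is possible for all bounded degree CoA instances is posed as an open question in \cite{FK}. Corollary~\ref{cor:ratio} answers it.

It is also asked in \cite{FK} whether the ratio in the weak majority case has to depend on $OPT$. The next theorem shows that a ratio depending on $\Delta$ alone should not be expected. For TSS($d=4,t=2$), only APX-hardness was known \cite{FK}.

\begin{thm}\label{thm:hard}
If TSS($d=4,t=2$) can be approximated within a constant factor in polynomial time, then so can directed feedback vertex set.
\end{thm}

Approximating directed feedback vertex set within any constant factor is NP-hard under the unique games conjecture \cite{GHMRC}. A recent preprint \cite{OAI} states this NP-hardness with no assumption.

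\subsection{Additional results}

In \emph{TSS with partial incentives} \cite{CGRV}, denoted TSS$_P$, we lower each threshold $t_v$ by an integer $p_v\ge0$ so that the empty set becomes contagious, and we minimize the weight $\sum_vp_v$. Let $OPT_P$ be the minimum weight. The \emph{shortfall} of an instance is $\xi=(|E|-\sum_vt_v)^+$, so the CoA instances are those with $\xi=0$.

\begin{thm}\label{thm:partial}
For every fixed $0<\epsilon\le1$ there is a randomized polynomial time algorithm that, given any instance of TSS$_P$, finds a solution of weight $O\big((OPT_P+\xi)^{1+\epsilon}(\log n)^{c_0/\epsilon}\big)$. In particular, CoA instances of TSS$_P$ can be approximated within $O(n^\epsilon)$ for every fixed $\epsilon>0$.
\end{thm}

The previous ratios were $\tilde O(\sqrt n)$ for weak majority thresholds and $\tilde O(n^{1/3})$ for strict majority thresholds \cite{FK}.

Both algorithms come from a result on ordering digraphs. Given a linear ordering of the vertices, an arc is \emph{backward} if its head precedes its tail. The \emph{cost} of the ordering is the least number of directed paths into which its backward arcs can be partitioned.

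\begin{thm}\label{thm:order}
For every fixed $0<\epsilon\le1$ there is a randomized polynomial time algorithm that, given an orientation of a simple $n$-vertex graph whose cheapest ordering has cost $k$, finds an ordering of cost $O\big(k^{1+\epsilon}(\log n)^{c_0/\epsilon}\big)$.
\end{thm}

\subsection{Related work}

Chen \cite{Chen} showed that TSS is hard to approximate within $2^{\log^{1-\epsilon}n}$, even for bounded degrees. Charikar, Naamad and Wirth \cite{CNW} obtained hardness $n^{1/2-\epsilon}$ from a conjecture on planted dense subgraphs.

The work closest to ours is \cite{FK}, and we know of no later improvement to its bounds. Theorem~\ref{thm:FK} is proved there by bounding the cutwidth by $\Delta\cdot OPT$, computing a tree decomposition as in \cite{FHL}, and applying the algorithm of Ehard and Rautenbach \cite{ER}, whose ratio is the width plus one. The same route gives size $\tilde O((\Delta\cdot OPT)^2)$ when $t_u/d_u+t_v/d_v\ge1$ on every edge $uv$. Those instances are CoA, so Theorem~\ref{thm:main} applies to them too. As noted in \cite{FK}, general CoA instances can have linear treewidth while $\Delta$ and $OPT$ are constants.

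The description of solutions by vertex orderings is standard; see \cite{ABW,CDF}. Como, Durand and Fagnani \cite{CDF} relate the optimal incentives for thresholds $d_v/2$ to path covers with an acyclic orientation, and they analyze the effect of reversing an ordering. They list approximation algorithms as a direction for further work.

\subsection{Proof techniques}

We first orient $G$ so that the indegrees are close to the thresholds. For a CoA instance, the resulting digraph has an ordering of cost $k=O(\Delta\cdot OPT)$. Its $k$ backward paths may be very long. If we cut the digraph into $h$ pieces, each piece may meet all $k$ paths, so a direct recursion makes no progress.

The key step removes the long paths. Suppose that the unknown ordering is divided into $h$ slices, and that we know the slice of most vertices. We reverse a maximum flow from the vertices after slice $i$ to the vertices before it. An uncrossing argument shows that for some $i$, most of slice $i$ can now be ordered at cost $O(k/h)$ (Lemma~\ref{lem:flow}). A linear program either lets us guess the slices with constant probability, or finds many small sets that can be cheaply separated, which also lowers the cost (Lemmas~\ref{lem:decomp} and~\ref{lem:delete}).

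Repeating these steps lowers the cost by a polynomial factor, with inverse polynomial probability. We can therefore cover the vertices greedily by partial orderings, in a recursion of constant depth. Each recursive call is asked to respect the cuts made by the earlier calls, and this lets us merge the partial orderings cheaply.

Several ingredients are borrowed. The alternative between decomposing and guessing is in the spirit of Arora, Barak and Steurer \cite{ABS}. Lemma~\ref{lem:decomp} uses spreading metrics \cite{ENRS}, doubly exponential scales as in Seymour \cite{Sey}, a metric shifted by a potential as in \cite{ACMM}, ball carving similar to \cite{CKR}, and a rounding similar to that of \cite{CM} for directed multiway cut. The outer algorithm combines recursive greedy covering \cite{CCC} with the round-or-cut method \cite{CFLP}. The proof of Theorem~\ref{thm:hard} extends a two-copy construction from \cite{FK}.

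\subsection{Discussion}

With unbounded degrees, CoA instances of TSS are as hard as general ones. Indeed, adding a large disjoint star whose thresholds equal its degrees makes any instance CoA, and it raises $OPT$ by one. Removing $\Delta$ from Corollary~\ref{cor:ratio} would thus give ratio $O(n^\epsilon)$ for all instances, contrary to the evidence of \cite{CNW}.

Our algorithm is randomized, and the exponent of its running time grows very quickly with $1/\epsilon$. For weak majority instances with $OPT$ below $\Delta^{O(\epsilon)}\mathrm{polylog}(n)$, the bound of Theorem~\ref{thm:FK} can be the smaller one, and one may run both algorithms. We do not know whether bounded degree CoA instances admit a polylogarithmic ratio.

\section{Proofs of algorithmic results}

\subsection{Windows}

Every digraph $D$ in this section is an orientation of a simple graph on the same $n$-element set $V$. An \emph{edge} of $D$ is an arc with its direction ignored. Let $d^-_D(v)$ be the indegree of $v$, and let $f_D(X)$ be the number of arcs entering $X\subseteq V$. The function $f_D$ is submodular, and
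\begin{equation}\label{eq:f}
f_D(X)=\sum_{v\in X}d^-_D(v)-|\{\text{edges of $D$ inside }X\}|.
\end{equation}

\begin{defn}
A \emph{window} $W$ is a partition $(L,M,R)$ of $V$, with empty parts allowed, together with a linear order on its \emph{middle} $M$. We extend this order to a relation $\prec$ by placing $L$ before $M$ and $M$ before $R$, and also $L$ before $R$. Two vertices of $L$, or two of $R$, are incomparable. A \emph{prefix} is the union of $L$ and an initial segment of $M$. An arc $(u,v)$ is \emph{forward} if $u\prec v$ and \emph{backward} if $v\prec u$. With $\ell_W(v)$ denoting the number of neighbors $u\prec v$ of $v$, put
\[
\cost_D(W)=f_D(L)+\sum_{v\in M}\big(d^-_D(v)-\ell_W(v)\big)^+ .
\]
\end{defn}

The parts of a window named $W'$ or $W_i$ are named $L',M',R'$ or $L_i,M_i,R_i$, and so on. By part (a) of the next lemma, for $M=V$ this cost is the one in Theorem~\ref{thm:order}.

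\begin{lem}\label{lem:basic}
Let $D^*$ be $D$ with the backward arcs of $W$ reversed, and let $x=d^-_D-d^-_{D^*}$.
\begin{enumerate}
\item[(a)] $\cost_D(W)$ is the least number of directed paths that partition the backward arcs.
\item[(b)] $\sum_v|x(v)|=2\cost_D(W)$, and $f_D(X)=f_{D^*}(X)+\sum_{v\in X}x(v)$ for every $X$.
\item[(c)] Every prefix $X$ has $f_{D^*}(X)=0$ and $f_D(X)\le\cost_D(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $x(v)$ counts the backward arcs entering $v$ minus those leaving $v$. It is nonnegative on $L$, where it sums to $f_D(L)$. It equals $d^-_D(v)-\ell_W(v)$ on $M$, and it is nonpositive on $R$. So $\sum_vx(v)^+=\cost_D(W)$, while $\sum_vx(v)=0$. The backward arcs form an acyclic digraph, and flow decomposition gives (a). Part (b) now follows from \eqref{eq:f}. No arc of $D^*$ enters a prefix, which together with (b) gives (c).
\end{proof}

Let $\Pi$ be a set of ordered pairs of vertices, called \emph{requests}. A window \emph{violates} an edge $uv$ of $D$ if the edge has an end in $M$, and $u\prec v$ although $(v,u)\in\Pi$. Let $\viol_{D,\Pi}(W)$ be the number of violated edges. For a parameter $\omega\ge2$, fixed in Section~\ref{sec:cover}, put
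\[
\price_{D,\Pi}(W)=\cost_D(W)+\viol_{D,\Pi}(W)/\omega,\qquad
\total_{D,\Pi}(W)=\cost_D(W)+\viol_{D,\Pi}(W).
\]
We shall assume that a window of small price exists, and construct a window of small total. Until Section~\ref{sec:cover} the set $\Pi$ is fixed, and we omit it from the notation.

If $D'$ is obtained from $D$ by deleting and reversing arcs, let $\dist(D,D')$ be the number of deleted arcs plus $\sum_v|d^-_D(v)-d^-_{D'}(v)|$. This satisfies the triangle inequality. Deleting edges can only decrease $\ell_W(v)$ and the number of edges inside a set. So by \eqref{eq:f}, for all $X$ and $W$,
\begin{equation}\label{eq:transfer}
f_D(X)\le f_{D'}(X)+\dist(D,D'),\qquad \total_D(W)\le\total_{D'}(W)+\dist(D,D').
\end{equation}

An \emph{$h$-slicing} of $W$ is a partition $S_0,\dots,S_{h+1}$ of $V$ in which $S_0=L$, $S_{h+1}=R$, and $S_1,\dots,S_h$ are consecutive intervals of $M$. A label given to a vertex $v$ is \emph{wrong} if it is not the index of the slice containing $v$.

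\subsection{Separating or guessing}

\begin{lem}\label{lem:decomp}
Fix integers $h\ge1$, $j_0\ge17$ and a number $\eta\ge4(h+1)8^{-j_0}$. Given $D$, a number $k>0$ and a set $Z$ of $z\ge1$ vertices, one can partition $Z$ in polynomial time into \emph{batches} and a \emph{remainder} $Y$ so that the following hold.
\begin{enumerate}
\item[(a)] Each batch has a \emph{level} $j\ge j_0$ with $2^j<\log n$, and has at least $2^{-12j}z$ vertices. It comes with a partition into \emph{clusters} of size at most $2^{-2^j}z$, and with a set $F$ of at most $2^{5j}k$ arcs such that no directed path of $D-F$ joins two different clusters of the batch.
\item[(b)] One can sample in polynomial time a labeling $Y\to\{0,\dots,h+1\}$ with this property. For every $h$-slicing of a window of cost at most $k$, the probability that at most $\eta z$ labels are wrong is at least a positive constant depending only on $h,j_0,\eta$.
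\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal K$ be the polytope of pairs $(\rho,\pi)$, where $\rho$ is a pseudometric on $V$ with values in $[0,1]$, $\pi$ maps $V$ to $[0,1]$, and
\begin{equation}\label{eq:K}
\sum_{(u,v)\in D}\big(\rho(u,v)+\pi(u)-\pi(v)\big)^+\le2k.
\end{equation}
Put $s_j=\lceil2^{-2^j}z\rceil$. For $u\in Z$, let $\bar\rho_j(u)$ be the average distance from $u$ to the $s_j$ points of $Z$ nearest to it, $u$ included. For $Y\subseteq Z$ put
\[
\Phi_j(Y)=\max_{\mathcal K}\sum_{u\in Y}\bar\rho_j(u)=\max_{\mathcal K}\ \min_P\sum_{u\in Y,\,v\in Z}P(u,v)\rho(u,v),
\]
where $P$ ranges over matrices with entries in $[0,1/s_j]$ and row sums $1$. This is a bilinear game over two polytopes with linear formulations of polynomial size. Linear programming finds its value and optimal strategies for both sides. If $2^j\ge\log n$, then $s_j=1$ and $\Phi_j(Y)=0$.

Start with $Y=Z$. While some $j\ge j_0$ has $\Phi_j(Y)>8^{-j}z$, take the largest such $j$ and remove from $Y$ a batch of level $j$, built as follows.

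\emph{The clusters.} Let $(\rho,\pi)$ attain $\Phi_j(Y)$, and put $\theta=8^{-j}$ and $\gamma=2^{-4j-6}$. Let $\Ball(u,a)=\{v\in Z:\rho(u,v)\le a\}$. By the choice of $j$,
\[
\sum_{u\in Y}\big(\bar\rho_j(u)-4\bar\rho_{j+1}(u)\big)>\theta z/2 .
\]
Each term is at most $1$, so at least $\theta z/4$ vertices $u\in Y$ satisfy $\bar\rho_j(u)>4\bar\rho_{j+1}(u)+\theta/4$.

Consider such a $u$. The ball of radius $2\bar\rho_{j+1}(u)$ around it has at least $s_{j+1}/2\ge2^{-2^{j+1}-1}z$ points. The interval $[2\bar\rho_{j+1}(u),\,2\bar\rho_{j+1}(u)+\theta/8]$ contains at least $2^{j+3}$ consecutive multiples of $\gamma$, and the ball cannot double that many times. So one of these multiples $a$ satisfies
\begin{equation}\label{eq:balls}
|\Ball(u,a+\gamma)|\le2|\Ball(u,a)|\qquad\text{and}\qquad|\Ball(u,2a)|\le s_j-1\le2^{-2^j}z .
\end{equation}
The second part holds because $2a<\bar\rho_j(u)$. There are at most $1/\gamma$ possible values of $a$, and $[0,1]$ is covered by $4/\gamma$ intervals of length $\gamma/4$. Hence there is a set $Y'\subseteq Y$ of at least $\theta\gamma^2z/16$ vertices that satisfy \eqref{eq:balls} with a common $a$, and on which $\pi$ takes values in a common interval $[\pi_0,\pi_0+\gamma/4]$.

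For every nonempty $Y''\subseteq Y'$, summing \eqref{eq:balls} over $u\in Y''$ gives
\[
\sum_{v\in Z}|\Ball(v,a+\gamma)\cap Y''|\le2\sum_{v\in Z}|\Ball(v,a)\cap Y''| .
\]
So some $v\in Z$ has $0<|\Ball(v,a+\gamma)\cap Y''|\le2|\Ball(v,a)\cap Y''|$. Starting from $Y''=Y'$, repeatedly choose such a $v$, make $\Ball(v,a)\cap Y''$ a cluster, and delete $\Ball(v,a+\gamma)$ from $Y''$. Different clusters are more than $\gamma$ apart. Each has size at most $2^{-2^j}z$ by \eqref{eq:balls}. The batch is their union, and its size is at least $|Y'|/2\ge2^{-11j-17}z\ge2^{-12j}z$.

\emph{The set $F$.} For a cluster $Q$, let $\pi_Q(v)=\pi(v)+\min\{\rho(v,Q),\gamma/2\}$. Choose $c$ uniformly in $[\pi_0+\gamma/4,\pi_0+\gamma/2)$. The set $\{v:\pi_Q(v)\le c\}$ contains $Q$ and misses all other clusters. Let $F$ consist of the arcs that enter at least one of these sets. Then $F$ separates the clusters as required.

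A vertex is at distance less than $\gamma/2$ from at most one cluster. So for an arc $(u,v)$, the pair $(\pi_Q(u),\pi_Q(v))$ takes at most three values as $Q$ varies. Also $\pi_Q(u)-\pi_Q(v)\le\rho(u,v)+\pi(u)-\pi(v)$. By \eqref{eq:K}, the expected size of $F$ is at most $3\cdot(4/\gamma)\cdot2k\le2^{5j}k$. We try the polynomially many essentially different values of $c$ and keep the best. This proves (a).

\emph{The labeling.} When the process stops, $\Phi_{j_0}(Y)\le8^{-j_0}z$. Let $P$ be an optimal strategy of the minimizing side. Take a constant $b$ with $(1-2^{-2^{j_0}})^b\le\eta/4$. Sample independent uniform centers $v_1,\dots,v_b\in Z$, and give each sample an independent uniform label. Each $u\in Y$ scans the centers in order and accepts $v_l$ with probability $s_{j_0}P(u,v_l)$. It takes the label of the first center it accepts, or $0$ if there is none. Each center is accepted with probability $s_{j_0}/z\ge2^{-2^{j_0}}$, and the first accepted center has distribution $P(u,\cdot)$.

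Fix an $h$-slicing of a window of cost at most $k$, and let $\tau=i/(h+1)$ on $S_i$. The function $\tau$ decreases only along backward arcs, and by at most $1$ along each backward path. Hence $\rho(u,v)=|\tau(u)-\tau(v)|$ and $\pi=\tau$ define a point of $\mathcal K$, and
\[
\sum_{u\in Y,\,v\in Z}P(u,v)|\tau(u)-\tau(v)|\le8^{-j_0}z.
\]
The expected number of $u\in Y$ that accept no center, or whose first accepted center is in another slice, is thus at most $\eta z/4+(h+1)8^{-j_0}z\le\eta z/2$. With probability at least $1/2$ there are at most $\eta z$ of them. Whatever the centers are, their labels are all correct with probability $(h+2)^{-b}$. This proves (b).
\end{proof}

\subsection{Two ways of lowering the price}

The first lemma will be applied to a batch, and the second to the remainder.

\begin{lem}\label{lem:delete}
Let $Z_1,Z_2,\dots$ be disjoint vertex sets, no two of which are joined by a directed path of $D'=D-F$. If $\price_D(W)\le k$, then there are windows $W_a$ with $Z_a\cap M_a=Z_a\cap M$ and $\sum_a\price_{D'}(W_a)\le3(k+|F|)$.
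\end{lem}

\begin{proof}
In $D'$, let $A_a$ be the set of vertices that can reach $Z_a$, and let $U_a\subseteq A_a$ consist of those that can also be reached from $Z_a$. Then $Z_a\subseteq U_a$, and no arc of $D'$ enters $A_a$ or $A_a\setminus U_a$. A directed path of $D'$ meets at most one of the sets $U_a$, and meets it in a subpath. Define $W_a$ by
\[
L_a=(A_a\setminus U_a)\cup(U_a\cap L),\qquad M_a=U_a\cap M,
\]
with the order inherited from $W$. Its backward arcs in $D'$ are exactly the backward arcs of $W$ in $D'$ that lie inside $U_a$.

The backward arcs of $W$ in $D'$ can be partitioned into $p\le\cost_D(W)+|F|$ paths. So $\sum_a\cost_{D'}(W_a)\le p$.

Suppose that $W_a$ and $W$ order the ends of an edge of $D'$ at $M_a$ differently. Then the edge has exactly one end in $U_a$, so its arc is forward in $W_a$ and backward in $W$. Each of the $p$ paths contains at most two such arcs. No edge of $D'$ meets two of the sets $U_a$. Hence $\sum_a\viol_{D'}(W_a)\le\viol_D(W)+2p$, and the lemma follows.
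\end{proof}

Now suppose that we are given $D$, numbers $k,\kappa>0$, a set $Y$ of $y\ge1$ vertices labeled by $\{0,\dots,h+1\}$, and an index $1\le i\le h$. Put $\lambda=\kappa k/y$. Make each vertex with label above $i$ a source of supply at most $\lambda$, and each vertex with label below $i$ a sink of demand at most $\lambda$. Compute a maximum flow $\phi$ in $D$ with unit arc capacities.

If the bounds $\lambda$ are dropped, the flows from these sources to these sinks form an integral polytope. So in polynomial time we can sample a $0/1$ flow $\psi$ from the sources to the sinks whose expectation is $\phi$. Let $D_i$ be $D$ with the arcs of $\psi$ reversed.

\begin{lem}\label{lem:flow}
Let $\price_D(W)\le k$, and let $S_0,\dots,S_{h+1}$ be an $h$-slicing of $W$ for which at most $y/(\kappa h)$ labels are wrong. Then there are an index $1\le i\le h$ and a window $W'$ with $|(Y\cap S_i)\setminus M'|\le8y/(\kappa h)$ such that, with probability at least $1/2$,
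\[
\price_{D_i}(W')\le108k/h\qquad\text{and}\qquad\dist(D,D_i)\le8\kappa k .
\]
\end{lem}

\begin{proof}
Write $f=f_D$, and take $D^*$ and $x$ from Lemma~\ref{lem:basic}. Let $e^*(A,B)$ count the arcs of $D^*$ from $A$ to $B$. Put $w(X)=\lambda|X\cap Y|$. The wrongly labeled vertices have total weight at most $k/h$.

\emph{Choosing $i$.} For $0\le i\le h$ let $X_i=S_0\cup\dots\cup S_i$ and
\[
a_i=\min_{U\subseteq X_i}\big(f(U)+w(X_i\setminus U)\big),\qquad
b_i=\min_{U\supseteq X_i}\big(f(U)+w(U\setminus X_i)\big).
\]
Both lie in $[0,k]$, as $X_i$ is a prefix. For $1\le i\le h$ let $\chi_i=\sum_{v\in S_i}|x(v)|$, let $\nu_i$ count the edges at $S_i$ that $W$ violates, and put
\[
\sigma_i=a_i-a_{i-1}+\chi_i,\qquad\sigma_i'=b_{i-1}-b_i+\chi_i .
\]
By telescoping, the sum over $i$ of $\sigma_i+\sigma'_i+\chi_i+\nu_i/\omega$ is at most $2k+6\cost_D(W)+2\viol_D(W)/\omega\le8k$. Fix an $i$ with
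\begin{equation}\label{eq:goodi}
\sigma_i+\sigma'_i+\chi_i+\nu_i/\omega\le8k/h .
\end{equation}

\emph{Two nearly minimum cuts.} Consider the submodular function
\[
H(U)=f(U)+w(X_{i-1}\setminus U)+w(U\setminus X_i).
\]
No arc of $D^*$ enters $X_{i-1}$ or $X_i$. Therefore
\begin{align*}
f_{D^*}(U)&=f_{D^*}(U\cap X_{i-1})+e^*(V\setminus U,\,U\cap S_i)&&\text{if }U\subseteq X_i,\\
f_{D^*}(U)&=f_{D^*}(U\cup X_i)+e^*(S_i\setminus U,\,U)&&\text{if }U\supseteq X_{i-1}.
\end{align*}
With Lemma~\ref{lem:basic}(b), these give
\begin{align}
H(U)&\ge a_{i-1}-\chi_i+e^*(V\setminus U,\,U\cap S_i)&&\text{if }U\subseteq X_i,\label{eq:low1}\\
H(U)&\ge b_i-\chi_i+e^*(S_i\setminus U,\,U)&&\text{if }U\supseteq X_{i-1}.\label{eq:low2}
\end{align}
Let $I\subseteq X_i$ attain $a_i$, and let $J\supseteq X_{i-1}$ attain $b_{i-1}$. Then $H(I)=a_i-w(S_i\setminus I)$ and $H(J)=b_{i-1}-w(S_i\cap J)$. Taking $U=I$ in \eqref{eq:low1} and $U=J$ in \eqref{eq:low2}, we get
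\begin{equation}\label{eq:IJ}
e^*(V\setminus I,\,I\cap S_i)+w(S_i\setminus I)\le\sigma_i,\qquad
e^*(S_i\setminus J,\,J)+w(S_i\cap J)\le\sigma_i' .
\end{equation}
The same two inequalities show that $H(I)\le H(U)+\sigma_i$ for all $U\subseteq X_i$, and that $H(J)\le H(U)+\sigma'_i$ for all $U\supseteq X_{i-1}$.

\emph{The window.} Let $X$ minimize $H$ over all subsets of $V$. Define $W'$ by
\[
L'=(X\cup I)\cap J,\qquad M'=I\setminus J\subseteq S_i,
\]
with the order inherited from $W$. By \eqref{eq:goodi} and \eqref{eq:IJ}, $w(S_i\setminus M')\le8k/h$. This is the required bound on $|(Y\cap S_i)\setminus M'|$. Two uses of submodularity give
\begin{equation}\label{eq:uncross}
H(L')\le H(X)+\big[H(I)-H(X\cap I)\big]+\big[H(J)-H(X\cup I\cup J)\big]\le\min H+\sigma_i+\sigma'_i .
\end{equation}

Call an edge $uv$ with $v\in M'$ \emph{flipped} if $W$ and $W'$ order its ends differently. There are two ways for this to happen. If $(u,v)\in D^*$ and $u\in R'$, then $u\notin I$, because $I\subseteq L'\cup M'$. If $(v,u)\in D^*$ and $u\in L'$, then $u\in J$. In both cases the edge is counted in \eqref{eq:IJ}. So at most $\sigma_i+\sigma_i'$ edges are flipped, and
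\begin{equation}\label{eq:violflow}
\viol_{D_i}(W')\le\nu_i+\sigma_i+\sigma_i'.
\end{equation}

\emph{The effect of the flow.} Let $\hat H(U)=f(U)+w(\text{sinks outside }U)+w(\text{sources in }U)$. Only wrongly labeled vertices contribute to $\hat H-H$, so $|\hat H-H|\le k/h$. By the max-flow min-cut theorem, the value of $\phi$ is $\min\hat H$. The net flow of $\phi$ into $U$ is therefore at least $\min\hat H-(\hat H(U)-f(U))$. Reversing $\psi$ subtracts from $f(U)$ the net flow of $\psi$ into $U$. So by \eqref{eq:uncross},
\begin{equation}\label{eq:EL}
\mathbb E\,f_{D_i}(L')\le\hat H(L')-\min\hat H\le\sigma_i+\sigma'_i+2k/h .
\end{equation}
For $v\in M'$ we have
\[
d^-_{D_i}(v)-\ell_{W'}(v)=x(v)+\big(\ell_W(v)-\ell_{W'}(v)\big)+(\text{net flow of $\psi$ out of }v).
\]
The last term can be positive only at a source, and every source in $S_i$ is wrongly labeled. Summing positive parts over $M'$ thus gives at most $\chi_i+\sigma_i+\sigma'_i+k/h$ in expectation. Together with \eqref{eq:goodi}, \eqref{eq:violflow} and \eqref{eq:EL},
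\[
\mathbb E\,\price_{D_i}(W')\le3(\sigma_i+\sigma_i')+\chi_i+\nu_i/\omega+3k/h\le27k/h .
\]
Finally, $\dist(D,D_i)$ is twice the value of $\psi$, so its expectation is at most $2\lambda y=2\kappa k$. Apply Markov's inequality, with factor $4$, to both quantities.
\end{proof}

\subsection{Focusing on a cheap part}

From now on $\delta\le1/4$ is a positive constant with $1/\delta$ an integer. For a constant integer $\Lambda\ge2$, the \emph{value} of a window on a set $Z$ is
\[
\val_Z(W)=|Z|-\Lambda|Z\setminus M| .
\]
It is additive over disjoint sets $Z$. We want to pass to a much smaller $Z$ while nearly keeping the ratio of price to value.

Put $N_0=\Lambda2^{11/\delta}$, $h=3N_0$, $\kappa=80\Lambda$ and $\eta=1/(\kappa hN_0)$. Take $j_0$ large enough for Lemma~\ref{lem:decomp}, and so that $2^j\ge20j/\delta$ for all $j\ge j_0$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
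\textbf{Algorithm I}

\smallskip
\textbf{Input:} A digraph $D$, a set $Z$ and a number $k>0$. (Fail if $|Z|<6N_0^2$.)

\textbf{Output:} A digraph $D'$, a set $Z'\subseteq Z$, a number $k'>0$ and a \emph{factor} $N$.

\smallskip
Apply Lemma~\ref{lem:decomp}, and then perform one of the following, chosen uniformly.
\begin{enumerate}
\item Return $(D,Y,k)$ with $N=N_0$.
\item Sample the labeling of $Y$ and a uniform $i\in\{1,\dots,h\}$. Let $Z'$ be the set of vertices labeled $i$. Return $(D_i,Z',108k/h)$ with $N=N_0$. (Fail if $Y=\emptyset$.)
\item Choose $j\ge1$ with probability $2^{-j}$, and a uniform batch of level $j$. (Fail if there is none.) Put $N=2^{20j/\delta}$. Starting with its clusters as \emph{groups}, merge two groups as long as some two have total size at most $|Z|/N$. Choose a uniform group $Z'$ and a uniform $l\in\{1,\dots,N\}$. Return $(D-F,\,Z',\,2^{6j}kl/N)$ with factor $N$.
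\end{enumerate}
\end{minipage}}
\medskip

The factor always satisfies $2\le N\le\max\{N_0,(\log n)^{20/\delta}\}$.

\begin{lem}\label{lem:step}
Suppose that $|Z|\ge6N_0^2$, $\price_D(W)\le k$ and $m=\val_Z(W)>0$. Then there is a number $N$ such that the following happens with probability at least $N^{-C}$, where $C$ depends only on $\delta$ and $\Lambda$. Algorithm I returns the factor $N$,
\[
|Z'|\le|Z|/N,\qquad k'\le Nk,\qquad\dist(D,D')\le Nk,
\]
and some window $W'$, with value $m'=\val_{Z'}(W')$, satisfies
\[
\price_{D'}(W')\le k',\qquad m'\ge m/N^2,\qquad k'/m'\le N^\delta k/m .
\]
\end{lem}

\begin{proof}
Put $z=|Z|$ and $y=|Y|$.

\emph{Case 1: $\val_Y(W)\ge m/2$ and $y\le z/N_0$.} The first option works with $W'=W$.

\emph{Case 2: $\val_Y(W)\ge m/2$ and $y>z/N_0$.} Here $y\ge m/2$, $y\ge2h$ and $|Y\cap M|\ge y/2$. So $W$ has an $h$-slicing with $y/(4h)\le|Y\cap S_i|\le2y/h$ for $1\le i\le h$. With constant probability the second option is taken, at most $\eta z\le y/(\kappa h)$ labels are wrong, the index is the one given by Lemma~\ref{lem:flow}, and the conclusion of that lemma holds. Then
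\[
\frac y{4h}-\frac y{\kappa h}\le|Z'|\le\frac{3y}h\le\frac z{N_0},\qquad|Z'\setminus M'|\le\frac{9y}{\kappa h}.
\]
Hence $m'\ge y/(8h)\ge m/N_0^2$ and $k'/m'\le864k/y\le1728k/m\le N_0^\delta k/m$. Also $k'\le k$ and $\dist(D,D')\le640\Lambda k\le N_0k$.

\emph{Case 3: $\val_Y(W)<m/2$.} There are at most $2^{12j}$ batches of level $j$, and $\sum_{j\ge j_0}2^{-j}\le1/2$. So on some batch, of some level $j$, the value of $W$ is at least $2^{-13j}m$. Consider the third option for this batch. By the choice of $j_0$, all groups have size at most $z/N$. At most one has size at most $z/(2N)$, so there are at most $3N$ groups.

Put $K=2^{6j}k$. Lemma~\ref{lem:delete} gives windows $W_a$ for the groups $Z_a$, whose prices in $D-F$ sum to at most $K$. Their values $m_a=\val_{Z_a}(W_a)$ sum to at least $2^{-13j}m$. Round each price up to a positive multiple $k_a$ of $K/N$. Then $k_a\le K$ and $\sum_ak_a\le4K$. So some $a$ has $m_a/k_a\ge2^{-13j}m/(4K)$. For this $a$,
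\[
m_a\ge2^{-13j-2}m/N\ge m/N^2,\qquad k_a/m_a\le2^{19j+2}k/m\le N^\delta k/m .
\]
Also $k_a\le Nk$ and $\dist(D,D-F)=2|F|\le Nk$. The algorithm returns $(D-F,Z_a,k_a)$ with probability at least $\frac13\cdot2^{-13j}\cdot\frac1{3N}\cdot\frac1N\ge N^{-3}$.
\end{proof}

Let $r\ge\max\{12N_0^2,(\log n)^{20/\delta}\}$. To \emph{focus} a triple $(D,Z,k)$, apply Algorithm I repeatedly, each time to the previous output, until the product of the factors is at least $r$.

\begin{lem}\label{lem:focus}
Suppose that $|Z|\ge r^3$, $\price_D(W)\le k$ and $\val_Z(W)\ge|Z|/2$. With probability at least $r^{-2C}$, focusing returns $(D',Z',k')$ with $\dist(D,D')\le2r^2k$ and $k'\le2r^{\delta-1}k$, for which some window $W'$ satisfies
\[
\price_{D'}(W')\le k',\qquad\frac{\val_{Z'}(W')}{|Z|}\ge\max\Big\{\frac1{2r^4},\ \frac{k'}{2r^{2\delta}k}\Big\}.
\]
\end{lem}

\begin{proof}
Call a step successful if the event of Lemma~\ref{lem:step} occurs, and use its window $W'$ for the next step. Let $\bar N$ be the product of the factors so far. It always stays below $r^2$. After successful steps with $\bar N<r$, the current value is at least $|Z|/(2r^2)\ge6N_0^2$. The current set is at least as large, so the lemma applies again. By backward induction, the probability that all remaining steps succeed is at least $(\bar N/r^2)^C$. At the start this is $r^{-2C}$.

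Suppose that all steps succeed, and let $m'$ be the final value. Multiplying the bounds of Lemma~\ref{lem:step} gives
\[
|Z|/(2\bar N^2)\le m'\le|Z'|\le|Z|/\bar N,\qquad k'\le2\bar N^\delta km'/|Z| .
\]
The distance is at most $k$ times the sum of the partial products of the factors, hence at most $2\bar Nk$. Now use $r\le\bar N\le r^2$.
\end{proof}

\subsection{Covering and merging}\label{sec:cover}

The recursion has depth $q^*=2/\delta+17$. Let $r$ be an integer, polynomially bounded in $n$, with
\[
r\ge r_0(\log n)^{20/\delta},
\]
where $r_0$ is a sufficiently large constant depending on $\delta$. Put $\omega=r^8$. For $0\le q\le q^*$ put $\Lambda_q=16^{q+1}$ and $A_q=r^{14+3\delta q}$. Let $C$ be an integer for which Lemma~\ref{lem:focus} holds with each $\Lambda=\Lambda_q$.

Given $D$, $\Pi$ and $k$, call an arc $(u,v)$ of $D$ \emph{unwanted} if $(v,u)\in\Pi$. Call a vertex \emph{excluded} if it meets more than $\omega k$ unwanted arcs, or if $\omega k<1$ and it lies on a directed cycle. For a set $Z$ and an integer $\zeta$, let $\mathcal P_\zeta$ be the polytope of pairs $\alpha,\beta\in\mathbb R_{\ge0}^V$ such that $\alpha_v+\beta_v\le1$ for all $v$, with equality for excluded $v$, and
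\[
\sum_{(u,v)\in D}(\alpha_v-\alpha_u)^+\le k,\qquad
\sum_{(u,v)\in D}(\beta_u-\beta_v)^+\le k,\qquad
\sum_{v\in Z}(\alpha_v+\beta_v)\le\zeta .
\]
The vectors $\alpha$ and $\beta$ stand for the indicators of $L$ and $R$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm II} (at depth $q$)

\smallskip
\textbf{Input:} $D$, $\Pi$, a set $Z$, and $k>0$ with $\omega k<r^{q/2}$.

\textbf{Output:} A window $W_0$, or failure.

\smallskip
Put $\mu=8/\Lambda_q$. For $\zeta=0,1,\dots,|Z|$ in turn, set $\mathcal P=\mathcal P_\zeta$ and do the following. Fail if no $\zeta$ yields a window.
\begin{enumerate}
\item If $\mathcal P$ is empty, go to the next $\zeta$. Otherwise let $(\alpha,\beta)$ be its point of least Euclidean norm.
\item Choose $a,b\in[\mu/8,\mu/4]$ so that $X=\{v:\alpha_v\ge a\}$ and $X'=\{v:\beta_v<b\}$ satisfy $f_D(X),f_D(X')\le\Lambda_qk$. Put $L_0=X$, $M_0=X'\setminus X$ and $R_0=V\setminus(X\cup X')$.
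\item If $\omega k<1$, order $M_0$ topologically and return $W_0$.
\item Put $Y_1=M_0$. For $i=1,2,\dots$, as long as $|Y_i|\ge r^3$, perform \emph{round} $i$ as follows. Let $\Gamma_i$ be the set of arcs of $D$ whose ends lie in different parts of $(L_l,M_l,R_l)$ for some $0\le l<i$. Put $\Pi_i=\Pi\cup\Gamma_i$. Make up to $nr^{2C+1}$ independent trials, each consisting of (a) and (b).
\begin{enumerate}
\item Focus $(D,Y_i,2k)$ with $\Lambda=\Lambda_{q-1}$, getting $(D',Z',k')$. Abandon the trial unless $\dist(D,D')\le4r^2k$ and $k'\le k/\sqrt r$.
\item Run Algorithm II at depth $q-1$ on $(D',\Pi_i,Z',k')$. If it returns a window $W_i$, put $g_i=|Y_i\cap M_i|/|Y_i|$. Accept $W_i$ if $g_i\ge1/(2r^4)$ and $k'\le4r^{2\delta}g_ik$.
\end{enumerate}
At the first acceptance, end the round with $Y_{i+1}=Y_i\setminus M_i$. If no trial is accepted, add the constraint $\sum_{v\in Y_i}(\alpha_v+\beta_v)\ge\mu|Y_i|$ to $\mathcal P$ and go back to Step 1.
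\item Let $W_1,\dots,W_T$ be the accepted windows. Order $M_0$ lexicographically: two vertices are ordered by the first $W_i$ in which they are comparable, and by a fixed order of $V$ if there is none. Return $W_0$.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lem}\label{lem:cover}
For $0\le q\le q^*$, Algorithm II runs in polynomial time, and the following hold.
\begin{enumerate}
\item[(a)] Any window it returns has $f_D(L_0),f_D(L_0\cup M_0)\le2\Lambda_qk$ and $\total_{D,\Pi}(W_0)\le A_qk$.
\item[(b)] If $\price_{D,\Pi}(W)\le k$, then with probability at least $1/2$ it returns a window with $|Z\setminus M_0|\le\Lambda_q|Z\setminus M|$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $q$. For $q=0$ we have $\omega k<1$, so Step 4 is never reached. For $q\ge1$, the test in Step 4(a) ensures that the recursive input is legal.

\emph{Step 2.} For uniformly random $a$ and $b$, the expectations of $f_D(X)$ and $f_D(X')$ are at most $8k/\mu=\Lambda_qk$. So the step can be carried out. The bounds on $f_D$ in (a) follow, since $L_0\cup M_0=X\cup X'$. Moreover,
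\begin{equation}\label{eq:round}
\alpha_v+\beta_v<\mu/2\quad\text{for all }v\in M_0,\qquad\text{and}\qquad|Z\setminus M_0|\le8\zeta/\mu=\Lambda_q\zeta .
\end{equation}
In particular, $M_0$ has no excluded vertex.

\emph{Running time.} Step 1 is a convex quadratic program, which is solvable in polynomial time \cite{KTK}. Let $p,p'$ be consecutive points found there for one $\zeta$. Since $p$ has least norm in a convex set containing $p'$, we have $\|p'\|^2\ge\|p\|^2+\|p'-p\|^2$. By \eqref{eq:round} and the added constraint, some coordinate changes by at least $\mu/4$. Squared norms are at most $n$. So Step 4 is entered at most $16n/\mu^2+1$ times for each $\zeta$.

Suppose that an execution of Step 4 has accepted $T$ windows. Since $g_i=(|Y_i|-|Y_{i+1}|)/|Y_i|$,
\begin{equation}\label{eq:greedy}
\sum_{i=1}^Tg_i\le1+\frac12+\dots+\frac1n\le2\log n,\qquad\text{and hence}\qquad T+1\le4r^4\log n+1\le r^5 .
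\end{equation}
So each call makes polynomially many recursive calls, and the depth is constant.

\emph{Proof of (a).} Suppose first that $\omega k<1$. Then $f_D(L_0)$ and $f_D(L_0\cup M_0)$ are less than $2\Lambda_q/\omega\le1$, so both are zero. No vertex of $M_0$ lies on a directed cycle or meets an unwanted arc. So Step 3 can be carried out, and its window has total zero.

Now let $\omega k\ge1$. For $1\le i\le T$, write $c_i=\cost_D(W_i)$ and $\nu_i=\viol_{D,\Pi_i}(W_i)$. By Lemma~\ref{lem:basic}(c), at most $c_i$ arcs go from $R_i$ to $L_i$.

We first partition the backward arcs of $W_0$ into paths. At most $4\Lambda_qk$ of them are not inside $M_0$. At most $r^6$ are decided by the fixed order, since these lie inside $Y_{T+1}$. Use each of these arcs as a path of its own.

The backward arcs decided by $W_i$ are exactly the backward arcs of $W_i$ that lie inside $Y_i$ and are not in $\Gamma_i$. Take $c_i$ paths that partition the backward arcs of $W_i$, and delete from them the arcs of $\Gamma_i$. A deleted arc is either violated by $W_i$ or goes from $R_i$ to $L_i$. So at most $2c_i+\nu_i$ paths remain. Every arc with exactly one end in $Y_i$ belongs to $\Gamma_i$, so each remaining path lies entirely inside or entirely outside $Y_i$. Those inside partition the backward arcs decided by $W_i$. Therefore
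\begin{equation}\label{eq:mergecost}
\cost_D(W_0)\le4\Lambda_qk+r^6+\sum_{i=1}^T(2c_i+\nu_i).
\end{equation}

Next we count the edges that $W_0$ violates. Call an arc a \emph{border arc} if it enters $L_0$ or $L_0\cup M_0$, or goes from $R_i$ to $L_i$ for some $i\ge1$. There are at most $4\Lambda_qk+\sum_ic_i$ border arcs. Let $e$ be any other arc whose edge is violated by $W_0$.

\begin{itemize}
\item Suppose that $e$ has an end in some $M_i$ with $i\ge1$, and take the least such $i$. We claim that $W_i$ violates $e$ with respect to $\Pi_i$. This is clear if $W_i$ and $W_0$ order the ends of $e$ in the same way. Otherwise their order in $W_0$ was decided earlier: either $e$ has an end outside $M_0$, or it joins $L_l$ and $R_l$ for the window $W_l$, $1\le l<i$, that decided it. In both cases $e\in\Gamma_i$. As $e$ is not a border arc, it is forward in $W_0$. So it is backward in $W_i$, and the claim holds.
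\item Suppose that $e$ has no end in $M_1\cup\dots\cup M_T$. Then its ends in $M_0$ lie in $Y_{T+1}$. At most $r^6$ such arcs have both ends in $M_0$. The others are forward in $W_0$, and hence unwanted. There are at most $r^3\omega k$ of them, since $Y_{T+1}$ has no excluded vertex.
\end{itemize}
Adding these counts to \eqref{eq:mergecost} gives
\[
\total_{D,\Pi}(W_0)\le8\Lambda_qk+2r^6+r^{11}k+3\sum_{i=1}^T(c_i+\nu_i).
\]
By induction, \eqref{eq:transfer} and the tests in Step 4, we have $c_i+\nu_i\le4r^{2\delta}g_iA_{q-1}k+4r^2k$. Also $r^6\le r^{14}k$, because $\omega k\ge1$. Using \eqref{eq:greedy} and $r^\delta\ge27\log n$, we conclude that
\[
\total_{D,\Pi}(W_0)\le3r^{14}k+24r^{2\delta}(\log n)A_{q-1}k\le r^{3\delta}A_{q-1}k=A_qk .
\]

\emph{Proof of (b).} Let $\zeta^*=|Z\setminus M|$. By \eqref{eq:round}, a window returned at any $\zeta\le\zeta^*$ is good enough. So assume that the algorithm reaches $\zeta^*$. Let $p^*$ be the pair of indicator vectors of $L$ and $R$. It suffices to show that, with probability at least $1/2$, the point $p^*$ stays in $\mathcal P$.

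An unwanted arc at $v\in M$ is either violated by $W$ or backward in $W$. So there are at most $\viol_{D,\Pi}(W)+2\cost_D(W)\le\omega k$ of them. If $\omega k<1$, then $W$ has no backward arc, and no directed cycle meets $M$. Thus $M$ has no excluded vertex. With Lemma~\ref{lem:basic}(c), this shows that $p^*\in\mathcal P_{\zeta^*}$.

The point $p^*$ can be lost only in a round $i$ with $|Y_i\setminus M|<\mu|Y_i|$. Consider such a round, and condition on everything that came before it. As $\Lambda_{q-1}\mu=1/2$, we have $\val_{Y_i}(W)\ge|Y_i|/2$.

We next bound the price of $W$ under the new requests. Every arc of $\Gamma_i$ enters or leaves one of the sets $L_l$ and $L_l\cup M_l$ with $0\le l<i$. There are at most $2r^5$ such sets $U$. By (a) and \eqref{eq:transfer}, each has $f_D(U)\le2\Lambda_qk+4r^2k\le5r^2k$. A path leaves $U$ at most one time more than it enters $U$. So at most $k+2f_D(U)\le11r^2k$ backward arcs of $W$ enter or leave $U$. Hence at most $22r^7k\le\omega k$ backward arcs of $W$ are in $\Gamma_i$. These are the only new violations, and so $\price_{D,\Pi_i}(W)\le2k$.

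Lemma~\ref{lem:focus} therefore applies to $(D,Y_i,2k)$ with the requests $\Pi_i$. When its event occurs, the tests of Step 4(a) are passed, since $4r^{\delta-1}\le r^{-1/2}$. By induction, with probability at least $1/2$ the recursive call then returns a window with
\[
|Y_i\cap M_i|\ge|Z'|-\Lambda_{q-1}|Z'\setminus M'|=\val_{Z'}(W').
\]
By Lemma~\ref{lem:focus}, this window is accepted. Each trial is thus accepted with probability at least $r^{-2C}/2$, and all trials of the round fail with probability at most $e^{-nr/2}$. There are at most $(16n/\mu^2+1)r^5$ rounds for $\zeta^*$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $D$ is acyclic, return a topological ordering. Otherwise put $\delta=1/\lceil33/\epsilon\rceil$. For each $k=1,\dots,n^2$, take $r=\lceil r_0k^\delta(\log n)^{20/\delta}\rceil$. Then $\omega k\le r^{8+1/\delta}<r^{q^*/2}$. Run Algorithm II at depth $q^*$ on $(D,\emptyset,V,k)$, independently $n$ times. Output the cheapest returned window whose middle is $V$, or an arbitrary ordering if there is none.

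Consider the value of $k$ that equals the optimum. An optimal ordering is a window of price $k$ with $M=V$. By Lemma~\ref{lem:cover}, each run returns, with probability at least $1/2$, an ordering of all of $V$ of cost at most
\[
A_{q^*}k\le r^{33}k=O\big(k^{1+\epsilon}(\log n)^{660/\delta}\big).\qedhere
\]
\end{proof}

\subsection{Thresholds that are conservative on average}

Let $(G,t)$ be any instance, with shortfall $\xi$. For an ordering $\sigma$ of $V$, let $\ell_\sigma(v)$ count the neighbors of $v$ that precede it. The \emph{deficit} of $\sigma$ is $\sum_v(t_v-\ell_\sigma(v))^+$. Let $B$ be the least deficit of an ordering.

\begin{lem}\label{lem:deficit}
For every fixed $0<\epsilon\le1$, an ordering of deficit $O\big((B+\xi)^{1+\epsilon}(\log n)^{c_0/\epsilon}\big)$ can be found in randomized polynomial time.
\end{lem}

\begin{proof}
Using maximum flow, assign as many edges as possible to one of their ends, with at most $t_v$ edges assigned to each $v$. Orient each assigned edge toward its vertex, and the other edges arbitrarily. The resulting orientation $D$ minimizes $\sum_v(t_v-d_D^-(v))^+$. Comparing with the orientation given by an ordering $\sigma^*$ of deficit $B$, we see that this minimum is at most $B$. Since $\sum_vd_D^-(v)=|E|$, it follows that $\sum_v(d_D^-(v)-t_v)^+\le B+\xi$. Hence
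\[
\cost_D(\sigma^*)\le\sum_v(d_D^-(v)-t_v)^++\sum_v(t_v-\ell_{\sigma^*}(v))^+\le2B+\xi .
\]
In the same way, the deficit of any ordering $\sigma$ is at most $B+\cost_D(\sigma)$. Apply Theorem~\ref{thm:order} to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List an optimal contagious set first, and then the other vertices in their order of activation. This shows that $B\le\Delta\cdot OPT$. Conversely, for any ordering $\sigma$ the set $\{v:\ell_\sigma(v)<t_v\}$ is contagious, and its size is at most the deficit of $\sigma$. Apply Lemma~\ref{lem:deficit} with $\xi=0$.
\end{proof}

\section{Hardness of approximation}

Call an instance \emph{evenly split} if its graph is cubic, half of its thresholds are $1$, and the other half are $2$. Feige and Kogan \cite[Section 3.2 and Appendix A]{FK} reduce directed feedback vertex set to TSS on such instances. Their reduction shows that a constant approximation ratio for evenly split instances gives a constant ratio for directed feedback vertex set. So Theorem~\ref{thm:hard} follows from the next lemma.

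\begin{lem}
A polynomial time $c$-approximation for TSS($d=4,t=2$) gives a polynomial time $4c$-approximation for evenly split instances.
\end{lem}

\begin{proof}
Let $(G,t)$ be evenly split, with $n$ vertices and optimum $OPT\ge1$. Take copies $G_1,\dots,G_{2n}$ of $G$, indexed cyclically. For each $i$, join the copies of $v$ in $G_{2i-1}$ and $G_{2i}$ if $t_v=2$, and join its copies in $G_{2i}$ and $G_{2i+1}$ if $t_v=1$. The resulting graph $G'$ is $4$-regular. Give all its vertices threshold $2$.

We first show that $G'$ has a contagious set of size at most $4n\cdot OPT$. Let $S$ be optimal for $G$, and let $\sigma$ be an activation order that starts with $S$. Its deficit is at most $2\,OPT$. Since $\sum_vt_v=|E|=\sum_v\ell_\sigma(v)$, the set $S'=\{v:\ell_\sigma(v)>t_v\}$ has size at most $2\,OPT$. Activate all of $G_{2n}$, the set $S$ in every odd copy, and the set $S'$ in every even copy. This uses at most $n+3n\cdot OPT\le4n\cdot OPT$ vertices.

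Once $G_{2i-2}$ is active, a vertex $v$ of $G_{2i-1}$ needs at most $t_v$ active neighbors in its own copy. So $G_{2i-1}$ becomes active in the order $\sigma$. After that, a vertex $v$ of $G_{2i}$ needs at most $3-t_v$ active neighbors in its own copy. If $v\notin S'$, it has that many neighbors after it in $\sigma$. So $G_{2i}$ becomes active in the reverse order. By induction on $i$, the chosen set is contagious.

A $c$-approximate solution for $G'$ therefore has at most $4c\cdot OPT$ vertices in some pair $G_{2i-1}\cup G_{2i}$. Project these vertices to $G$, and let $U$ be the set that they eventually activate in $(G,t)$. We claim that $U=V$.

Suppose that both copies of $U$ in the pair, and all vertices outside the pair, are active. This includes the given solution. A copy of $v\notin U$ in the pair has at most $t_v-1$ active neighbors in its own copy. If $t_v=1$, it thus has at most one active neighbor altogether. If $t_v=2$, its fourth neighbor is its inactive twin in the pair, so again it has at most one. No further vertex becomes active. Since the solution is contagious, $U=V$.
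\end{proof}

\section{Target set selection with partial incentives}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Given an ordering $\sigma$, the incentives $p_v=(t_v-\ell_\sigma(v))^+$ activate the graph in the order $\sigma$, and their weight is the deficit of $\sigma$. Conversely, if some incentives $p$ activate the graph in an order $\sigma$, then $p_v\ge(t_v-\ell_\sigma(v))^+$ for all $v$. Hence $OPT_P=B$, and Lemma~\ref{lem:deficit} gives the first statement. For the second, apply the first with $\epsilon/3$ and use $\xi=0$ and $OPT_P\le n^2$.
\end{proof}

\end{document}
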